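# Colorful k-center by raising and lowering scores

Claude

*Autonomous unpublished manuscript*

## Abstract

Bandyapadhyay, Inamdar, Pai and Varadarajan gave a randomized constant-factor approximation for colorful $k$-center in the plane with a fixed number of colors. We give a short, self-contained proof of a stronger statement: there is a deterministic 4-approximation in every metric space. The algorithm keeps an integer score on each point, clusters greedily by score, and changes scores by $\pm1$. Every unsuccessful round moves the scores closer to an optimal solution. The proof uses no LP solver, ellipsoid method or matching algorithm.

## 1. The theorem and its known proofs

An instance of *colorful $k$-center* consists of a metric space $(P,d)$ with $n$ points, a partition of $P$ into color classes $P_1,\dots,P_c$, integers $0\le t_i\le |P_i|$, and an integer $k\ge1$.

Write $B(X,r)$ for the set of points of $P$ within distance $r$ of some point of $X$, and $B(s,r)$ for $B(\{s\},r)$. Call a set $Y\subseteq P$ **sufficient** if $|Y\cap P_i|\ge t_i$ for every $i$. The optimum $\mathrm{OPT}$ is the least $r\ge0$ such that $B(X,r)$ is sufficient for some $X\subseteq P$ with $|X|\le k$.

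The main theorem of Bandyapadhyay et al. [1] is a randomized polynomial-time $O(1)$-approximation for two colors in the Euclidean plane. Their stated ratio is $17+\varepsilon$, and they extend the algorithm to $c$ colors in time $n^{O(c)}$. The following theorem contains all of this.

> **Theorem.** In every metric space, a deterministic algorithm running in time $n^{O(c)}$ finds $X\subseteq P$ such that $|X|\le k$ and $B(X,4\,\mathrm{OPT})$ is sufficient.

### Previous proofs

| Source | Space | Ratio | Main tools |
|---|---|---|---|
| Bandyapadhyay, Inamdar, Pai, Varadarajan [1] | plane | $17+\varepsilon$ | LP rounding, a triangular grid, randomized exact matching |
| Jia, Sheth, Svensson [2] | any metric | $3$ | LP rounding, guessing balls of largest gain, a dense/sparse decomposition, dynamic programming |
| Anegg, Angelidakis, Kurpisz, Zenklusen [3] | any metric | $4$ | LP rounding, guessing, dynamic programming, round-or-cut with the ellipsoid method |

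To my knowledge, the ratio 3 of [2], obtained in time $n^{O(c^2)}$, is the best known. The algorithm of [3] takes time $n^{O(c)}$, and I regard its proof as the simplest previous one with a ratio independent of $c$.

There is also an LP-free approach, introduced by Inamdar and Varadarajan [4] and developed by Anegg, Vargas Koch and Zenklusen [5]. It builds a greedy partition one color at a time and handles more general constraints on the centers. Its ratio is $O(2^c)$, so it does not recover the absolute constant of [1].

### What is new

The guarantee in the Theorem is that of [3]. The contribution here is a simpler algorithm and proof.

We keep the two ways of finding a solution used in [3]. The new observation is that they can be arranged so that, whenever both fail, the scores are wrong *by a whole unit* on a known set of points. Adding or subtracting 1 on that set then makes definite progress. A short sum-of-squares calculation replaces the LP relaxation, its integer hull, the separation oracle and the ellipsoid method.

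As far as I know, this is the first algorithm with a ratio independent of $c$ that uses neither an LP solver nor the ellipsoid method. Sections 2 and 3 contain the entire proof and rely on no cited result.

## 2. The algorithm

Fix a radius $r\ge0$. We look for a solution of radius $4r$.

### A subset-sum test

The test takes a set $S\subseteq P$ and pairwise disjoint sets $A_s\subseteq B(s,4r)$ for $s\in S$. It searches for $G\subseteq P$ and $J\subseteq S$ such that

$$|G|\le c,\qquad |G|+|J|\le k,\qquad B(G,r)\cup\bigcup_{s\in J}A_s\ \text{ is sufficient.}$$

If such a pair exists, the test **succeeds** and returns $G\cup J$, which is a solution of radius $4r$.

To run the test, try every $G$. The sets $A_s\setminus B(G,r)$ are disjoint, so their vectors of color counts $b_s$ add. Scan the elements of $S$, keeping for each attainable $u\in\{0,\dots,n\}^c$ a smallest set $J$ of scanned elements with $\sum_{s\in J}b_s=u$. When $s$ is scanned, the new entry for $u$ is the smaller of the old entry for $u$ and the old entry for $u-b_s$ with $s$ added. Finally, check every stored $J$. This takes time $n^{O(c)}$.

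### The main loop

Each point $p$ has a score $z(p)\in\{0,1,\dots,n\}$, initially $0$. Think of $z(p)/n$ as our belief that the optimum covers $p$. For any function $f$ on $P$, write $f(T)=\sum_{p\in T}f(p)$.

> **Repeat for $n^2+1$ rounds.**
>
> If some color $i$ has $z(P_i)\le n(t_i-1)$:
>
> - **Raise.** For one such $i$, add 1 to every score in $P_i$ that is below $n$.
>
> Otherwise:
>
> - **Cluster.** Start with $S=\emptyset$ and all points unclustered. While some unclustered point has positive score, choose an unclustered point $s$ of highest score and add it to $S$. Let its cluster $C_s$ consist of all unclustered points in $B(s,4r)$.
> - **Test.** Run the test on $(C_s)_{s\in S}$ and on $(B(s,2r))_{s\in S}$. If either succeeds, output its solution and halt.
> - **Lower.** Subtract 1 from the score of every point of $S$.

The scores stay in $\{0,\dots,n\}$. Both calls to the test are valid: the clusters are disjoint by construction, and the balls $B(s,2r)$ are disjoint because the points of $S$ are more than $4r$ apart.

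## 3. Proof of the Theorem

Let $r=\mathrm{OPT}$, let $O$ be an optimal set of centers, and let $D=B(O,r)$. Thus $|O|\le k$ and $D$ is sufficient. We show that the loop outputs a solution. The first two lemmas concern a round that reaches the Test step.

**Lemma 1.** *If $|S\cap D|\ge k-c$, the test on the balls $B(s,2r)$ succeeds.*

*Proof.* Let $J=S\cap D$. For each $s\in J$, choose $o_s\in O$ within distance $r$ of $s$. Then $B(o_s,r)\subseteq B(s,2r)$. The balls $B(s,2r)$ are disjoint, so the centers $o_s$ are distinct.

Let $G$ consist of the other centers of $O$. Then $|G|+|J|=|O|\le k$, and hence $|G|\le c$. The set $B(G,r)\cup\bigcup_{s\in J}B(s,2r)$ contains $D$, so it is sufficient. ∎

**Lemma 2.** *If $z(S)\le n(k-c)$, the test on the clusters $C_s$ succeeds.*

*Proof.* Put $x_s=z(s)/n\in[0,1]$ for $s\in S$. Every point of positive score lies in a cluster, and $s$ has the highest score in $C_s$. Since no color was raised in this round,

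$$\sum_{s\in S}x_s\,|C_s\cap P_i|\ \ge\ \frac{z(P_i)}{n}\ >\ t_i-1\qquad\text{for every } i. \tag{1}$$

Also $\sum_s x_s\le k-c$.

Suppose more than $c$ of the $x_s$ lie strictly between 0 and 1. Then some nonzero direction supported on these coordinates preserves the $c$ sums on the left of (1). Choose its sign so that $\sum_s x_s$ does not increase, and move along it until one of these coordinates reaches 0 or 1. Repeat until at most $c$ coordinates are fractional.

At most $k-c$ coordinates now equal 1, so $J=\{s:x_s>0\}$ has at most $k$ elements. By (1), the clusters indexed by $J$ contain more than $t_i-1$ points of each color $i$, hence at least $t_i$. Take $G=\emptyset$. ∎

Now measure how far the scores are from the optimum. Define

$$e(p)=\begin{cases}z(p)-n,&p\in D,\\ z(p),&p\notin D,\end{cases}\qquad\qquad \Phi=\sum_{p\in P}e(p)^2 .$$

**Lemma 3.** *Every round that does not halt decreases $\Phi$ by at least $n$.*

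*Proof.* Suppose the round raises the scores on $T\subseteq P_i$. The points of $P_i\setminus T$ have score $n$, so $e\ge0$ on them. Therefore

$$e(T)\le e(P_i)=z(P_i)-n|D\cap P_i|\le n(t_i-1)-nt_i=-n .$$

The change in $\Phi$ is $2e(T)+|T|\le -n$.

Suppose instead that the round lowers the scores on $S$. Both tests failed, so Lemma 1 gives $|S\cap D|\le k-c-1$ and Lemma 2 gives $z(S)>n(k-c)$. Therefore

$$e(S)=z(S)-n|S\cap D|>n .$$

The change in $\Phi$ is $-2e(S)+|S|<-n$. ∎

Initially $\Phi=n^2|D|\le n^3$, and $\Phi$ is never negative. So at most $n^2$ rounds pass without halting, and the loop outputs a solution.

Finally, $\mathrm{OPT}$ is one of the at most $n^2$ distances $d(p,q)$, where $p=q$ is allowed. Run the loop for these radii in increasing order and stop at the first output. This happens at some $r\le\mathrm{OPT}$, so the output has at most $k$ centers and radius at most $4\,\mathrm{OPT}$. There are $O(n^4)$ rounds in total, each taking time $n^{O(c)}$. This proves the Theorem. ∎

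## 4. Credit and comparison

Greedy clustering in order of fractional coverage is due to Chakrabarty, Goyal and Krishnaswamy [6] and to Harris, Pensyl, Srinivasan and Trinh [7]. Lemma 2 is the sparsity argument of [1], applied to scores instead of an LP solution. The separation $4r$, the subset-sum test with a few guessed centers, and the argument of Lemma 1 come from [3]. Chakrabarty and Negahbani [8] run round-or-cut on coverage variables alone, which the scores imitate. The potential $\Phi$ is the classical one from the relaxation method [9] and the perceptron algorithm [10].

It is well known that such simple updates converge quickly when constraints are violated by a margin. In [3] the violation may be arbitrarily small, and termination comes from the ellipsoid method for polytopes given by a separation oracle. Two choices create the margin here.

1. **The color constraints.** We raise a color only when its fractional coverage is short by a whole point. A smaller deficit is harmless, because the rounded coverage is an integer.
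2. **The number of centers.** The test guesses up to $c$ centers, where [3] guesses $c-2$. When both tests fail, $z(S)/n$ therefore exceeds $|S\cap D|$ by more than 1.

With these margins, Lemma 3 is the whole convergence proof. The algorithm only compares distances and manipulates polynomially bounded integers, and the same argument covers every number of colors and every metric.
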